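\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathptmx,amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Bertini's theorem via the Gorenstein locus]{Bertini's theorem for $F$-rational $F$-pure singularities\\ via the Gorenstein locus}
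\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $F$-finite ring which is normal, Cohen--Macaulay and $F$-pure is $F$-rational as soon as its Gorenstein locus is. This gives a short proof of the theorem of De Stefani, Polstra and Simpson that general hyperplane sections of an $F$-rational $F$-pure variety are $F$-rational and $F$-pure. It also shows that this class of singularities ascends along flat maps with regular fibers.
\end{abstract}

\maketitle

\section{Introduction}

A Bertini theorem for a class of singularities says that the class is closed under passing to general hyperplane sections. In prime characteristic, Schwede and Zhang proved such theorems for $F$-pure and for strongly $F$-regular singularities \cite{SZ13}. For $F$-rational singularities the statement fails, by recent examples of Polstra and Simpson \cite{PS26}. It does hold for singularities that are both $F$-rational and $F$-pure, by the following theorem of De Stefani, Polstra and Simpson. The aim of this article is to give a short proof of it.

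\begin{Theoremx}[{\cite{DSPS25}}]\label{thm:A}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $X$ be an $F$-rational and $F$-pure variety over $k$.
\begin{enumerate}[label=(\roman*)]
\item If $X$ is projective and $\mathcal{L}$ is a very ample line bundle on $X$, then a general member of $|\mathcal{L}|$ is $F$-rational and $F$-pure.
\item Let $\phi\colon X\to\PP^n_k$ be a $k$-morphism whose residue field extensions are separably generated (and possibly transcendental). Then $\phi^{-1}(H)$ is $F$-rational and $F$-pure for all hyperplanes $H$ in some non-empty open subset of $(\PP^n_k)^\vee$.
\end{enumerate}
\end{Theoremx}

The proof in \cite{DSPS25} adapts the axiomatic method of Cumino, Greco and Manaresi \cite{CGM86}. It shows that the generic hyperplane section is geometrically $F$-rational. It then spreads $F$-rationality out to closed fibers, using relative canonical modules, test elements in families, and bounds that are uniform under inseparable base change. We replace all of these steps with one statement about a single local ring.

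\begin{Theoremx}[= Theorem \ref{thm:criterion}]\label{thm:B}
Let $R$ be an $F$-finite local ring which is normal, Cohen--Macaulay and $F$-pure. If every Gorenstein localization $R_\fp$ is $F$-rational, then $R$ is $F$-rational.
\end{Theoremx}

Here is the argument in outline. Dualizing a Frobenius splitting gives a right inverse $\sigma$ of the Frobenius dual $\Tr$ on the canonical module $\omega_R$. If $(R,\fm)$ is not Gorenstein, a comparison of divisors shows that $\sigma(w)\in\fm w$ for all $w\in\omega_R$. The identity $w=\Tr^e(\sigma^e(w))$ then places $w$ in every $\Tr$-stable submodule of finite colength, and Theorem \ref{thm:B} follows. On the Gorenstein locus, $F$-rationality is the same as strong $F$-regularity. Theorem \ref{thm:A} is thereby reduced to the two cases treated by Schwede and Zhang.

The proof is complete in Section \ref{sec:Bertini} if one quotes \cite{SZ13}. In Section \ref{sec:SZ} we also derive those two cases directly from the classical Bertini theorem. As a result, Theorem \ref{thm:A} depends neither on \cite{CGM86} nor on any theorem about $F$-singularities in families.

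Theorem \ref{thm:B} has a second application. The first axiom of \cite{CGM86} asks that a property ascend along flat maps with regular fibers. This fails for $F$-rationality \cite{QGSS24}, and it is left undecided for ``$F$-rational and $F$-pure'' in \cite[Section 3]{DSPS25}. We verify it for $F$-finite schemes in Corollary \ref{cor:A1}.

Theorem \ref{thm:B} is new as far as we know, but it has familiar relatives. Frobenius splittings correspond to sections of $(1-p)K$ \cite{MR85}, and a well-known consequence is that an $F$-split normal projective variety with a nonzero section of $K$ has $K\sim 0$. Lemma \ref{lem:key} is a local form of that argument. Singh, Takagi and Varbaro give related criteria for a normal $F$-pure ring to be quasi-Gorenstein, in terms of $F$-pure thresholds \cite{STV17}. In characteristic zero, compare the classical fact that the non-rational log canonical surface singularities (simple elliptic points and cusps) are Gorenstein.

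\section{Preliminaries}

\subsection{Conventions and definitions}
Rings and schemes are noetherian, $F$-finite, and of prime characteristic $p$. A \emph{variety} is a separated integral scheme of finite type over an algebraically closed field $k$. A statement holds for a \emph{general} hyperplane if it holds for all closed points of a non-empty open subset of $(\PP^n_k)^\vee$. The empty scheme has every local property.

An additive map $\theta\colon M\to M$ on an $R$-module is \emph{$p^{-e}$-linear} if $\theta(r^{p^e}x)=r\theta(x)$. An additive map $\sigma\colon M\to M$ is \emph{$p$-linear} if $\sigma(rx)=r^p\sigma(x)$. These are the $R$-linear maps $F^e_*M\to M$ and $M\to F_*M$, respectively.

\begin{definition}
A reduced local ring $(R,\fm)$ of dimension $d$ is
\begin{enumerate}[label=(\alph*)]
\item \emph{$F$-pure} if some $p^{-1}$-linear map $R\to R$ sends $1$ to $1$;
\item \emph{strongly $F$-regular} if each nonzerodivisor is sent to $1$ by a $p^{-e}$-linear map $R\to R$ for some $e\geq1$;
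\item \emph{$F$-rational} if it is Cohen--Macaulay and, for each nonzerodivisor $c$, the only $\eta\in H^d_\fm(R)$ with $cF^e(\eta)=0$ for all $e\gg0$ is $\eta=0$.
\end{enumerate}
A ring or scheme has one of these properties if all its local rings do.
\end{definition}

We use the following standard facts freely; see \cite[Theorem 3.1]{HH89} and \cite[Theorem 4.2]{HH94}. All three properties pass to localizations. Strongly $F$-regular rings are $F$-rational, and $F$-rational rings are normal. A Gorenstein $F$-rational ring is strongly $F$-regular.

\subsection{The Frobenius dual}
Let $(R,\fm)$ be a Cohen--Macaulay local domain of dimension $d$. Being $F$-finite, it has a canonical module $\omega_R$ \cite{Gab04}. Apply $\Hom_R(-,\omega_R)$ to the Frobenius map $R\to F_*R$ and identify $\Hom_R(F_*R,\omega_R)$ with $F_*\omega_R$. The result is a $p^{-1}$-linear map $\Tr\colon\omega_R\to\omega_R$ whose formation commutes with localization. Call a submodule $N\subseteq\omega_R$ \emph{stable} if $\Tr(N)\subseteq N$. We recall the usual dual form of \cite[Theorem 2.6]{Smi97}.

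\begin{lemma}\label{lem:dual}
The ring $R$ is $F$-rational if and only if $\omega_R$ has no nonzero proper stable submodule.
\end{lemma}

\begin{proof}
For $0\neq c\in R$ and $j\geq0$, set $N_{c,j}=\sum_{e\geq j}\Tr^e(c\,\omega_R)$. By local duality, the Matlis dual of $\omega_R/N_{c,j}$ is $\bigcap_{e\geq j}\ker(cF^e)\subseteq H^d_\fm(R)$. So $R$ is $F$-rational exactly when every $N_{c,j}$ equals $\omega_R$. Each $N_{c,j}$ is nonzero and stable. Conversely, since $\omega_R$ is torsion-free of rank one, a nonzero stable submodule contains $c\,\omega_R$ for some $c\neq0$, and hence contains $N_{c,0}$.
\end{proof}

\section{$F$-pure singularities and the Gorenstein locus}

The following lemma is the main point of the article.

\begin{lemma}\label{lem:key}
Let $(R,\fm)$ be a normal Cohen--Macaulay local ring which is not Gorenstein, and let $\sigma\colon\omega_R\to\omega_R$ be $p$-linear. Then $\sigma(w)\in\fm w$ for every $w\in\omega_R$.
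\end{lemma}

\begin{proof}
We may assume that $\sigma(w)\neq0$. The module $\omega_R$ is reflexive of rank one, so we can identify it with a divisorial fractional ideal $R(D)$ in such a way that $w=1$. The divisor $D$ is effective because $1\in R(D)$. It is nonzero because $R$ is not Gorenstein.

Put $a=\sigma(1)$. Given $x\in R(D)$, choose $0\neq b\in R$ with $bx\in R$. Then $b^p\sigma(x)=\sigma(bx\cdot1)=(bx)^pa$, so $\sigma(x)=ax^p$. Now let $v$ be the valuation of a prime divisor, and let $m$ be the coefficient of that divisor in $D$. Choose $x\in R(D)$ with $v(x)=-m$. Since $ax^p\in R(D)$, we have $v(a)-pm\geq-m$. Therefore
\[
\Div(a)\geq(p-1)D.
\]
As $R$ is normal and $D$ is effective and nonzero, $a$ lies in $R$ and is not a unit.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $R$ be a normal, Cohen--Macaulay, $F$-pure local ring. If $R_\fp$ is $F$-rational for every prime $\fp$ such that $R_\fp$ is Gorenstein, then $R$ is $F$-rational.
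\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{lem:dual} there is a nonzero proper stable submodule $N\subseteq\omega_R$. After localizing at a minimal prime of the support of $\omega_R/N$, we may assume that $\fm^e\omega_R\subseteq N\neq\omega_R$ for some $e$, where $\fm$ is the maximal ideal. By Lemma \ref{lem:dual} this localization is still not $F$-rational, so by hypothesis it is not Gorenstein.

Since $R$ is $F$-pure, its identity map factors as $R\to F_*R\to R$, where the first arrow is Frobenius. Applying $\Hom_R(-,\omega_R)$ gives a $p$-linear map $\sigma\colon\omega_R\to\omega_R$ with $\Tr\circ\,\sigma=\id$. Let $w\in\omega_R$. Using Lemma \ref{lem:key} $e$ times, we get $\sigma^e(w)\in\fm^ew\subseteq N$. Hence
\[
w=\Tr^e(\sigma^e(w))\in\Tr^e(N)\subseteq N.
\]
Thus $N=\omega_R$, a contradiction.
\end{proof}

\begin{remark}
Normality cannot be omitted. The union of the three coordinate axes in $\mathbb{A}^3_k$ is Cohen--Macaulay and $F$-pure, and its Gorenstein locus is its smooth locus, but it is not $F$-rational.
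\end{remark}

\section{Bertini theorems for $F$-rational $F$-pure varieties}\label{sec:Bertini}

We need the following result, a direct proof of which is given in Section \ref{sec:SZ}.

\begin{theorem}[{\cite[Theorem 6.1]{SZ13}}]\label{thm:SZ}
Let $X$ be a variety over $k$, and let $\phi\colon X\to\PP^n_k$ be a $k$-morphism whose residue field extensions are separably generated. If $X$ is $F$-pure (respectively, strongly $F$-regular), then so is $\phi^{-1}(H)$ for a general hyperplane $H$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (i) is part (ii) for the closed immersion defined by $|\mathcal{L}|$, so we prove (ii). Let $G\subseteq X$ be the Gorenstein locus. It is open, and it is strongly $F$-regular because $X$ is $F$-rational. Since $X$ is normal, $X\smallsetminus G$ has codimension at least two. For a general hyperplane $H$, the scheme $Y=\phi^{-1}(H)$ satisfies:
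\begin{enumerate}[label=(\alph*)]
\item $Y$ is $F$-pure and $Y\cap G$ is strongly $F$-regular;
\item $Y$ contains no generic point of $X$ or of $X\smallsetminus G$.
\end{enumerate}
Indeed, (a) is Theorem \ref{thm:SZ} applied to $X$ and to $G$, and (b) only asks that $H$ miss finitely many points of the scheme $\PP^n_k$.

By (b), $Y$ is locally cut out of $X$ by a nonzerodivisor. Hence $Y$ is Cohen--Macaulay and its Gorenstein locus is exactly $Y\cap G$. Also by (b), any $y\in Y\smallsetminus G$ is a proper specialization of a generic point of $X\smallsetminus G$. Thus $\dim\cO_{X,y}\geq3$ and $\dim\cO_{Y,y}\geq2$. So every point of $Y$ of codimension at most one lies in the normal scheme $Y\cap G$, and $Y$ is normal by Serre's criterion.

We have shown that $Y$ is normal, Cohen--Macaulay and $F$-pure, and that its Gorenstein locus is $F$-rational. By Theorem \ref{thm:criterion}, every local ring of $Y$ is $F$-rational.
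\end{proof}

The $F$-rational locus \cite{Vel95} and the $F$-pure locus of a variety are open. The versions in \cite[Section 5]{DSPS25} for loci and for linear systems with base points therefore follow by applying Theorem \ref{thm:A}(ii) to the intersection of these loci, with the base points removed.

The same reduction proves the first axiom of \cite{CGM86} for $F$-finite schemes. This is not needed elsewhere in the article.

\begin{corollary}\label{cor:A1}
Let $f\colon Y\to Z$ be flat with regular fibers. If $Z$ is $F$-rational and $F$-pure, then so is $Y$.
\end{corollary}

\begin{proof}
Normality and the Cohen--Macaulay property ascend along such a map \cite[\S23]{Mat86}. So do $F$-purity and strong $F$-regularity \cite[Proposition 4.8 and Corollary 4.6]{SZ13}. In particular, $Y$ is normal, Cohen--Macaulay and $F$-pure. If $\cO_{Y,y}$ is Gorenstein, then $\cO_{Z,f(y)}$ is Gorenstein \cite[Theorem 23.4]{Mat86}, hence strongly $F$-regular, and so $\cO_{Y,y}$ is strongly $F$-regular. Now apply Theorem \ref{thm:criterion}.
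\end{proof}

\section{On the theorem of Schwede and Zhang}\label{sec:SZ}

In this section we deduce Theorem \ref{thm:SZ} from the classical Bertini theorem: a general hyperplane is transverse to a given smooth locally closed subvariety of $\PP^n_k$ \cite[Corollaire 6.11]{Jou83}. We use two familiar devices. One is the restriction of a $p^{-e}$-linear map to a compatible subvariety, as in \cite{Sch10}. The other is Fedder's premultiplication by $h^{p^e-1}$ \cite{Fed83}.

\begin{proposition}\label{prop:transverse}
Let $X=\Spec R$ be an affine variety, and let $\phi\colon X\to\mathbb{A}^n_k\subseteq\PP^n_k$ be a $k$-morphism whose residue field extensions are separably generated. Let $q=p^e>1$, and let $\theta\colon R\to R$ be a surjective $p^{-e}$-linear map. For a hyperplane $H$, write $h\in R$ for the pullback of its affine equation. If $H$ is general, then every maximal ideal $\fm$ containing $h$ satisfies
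\[
h\notin\fm^2\qquad\text{and}\qquad\theta(h^{q-1}R)\not\subseteq\fm.
\]
\end{proposition}

\begin{proof}
Let $\fp$ be a prime of $R$, and put $B=R/\fp$. By noetherian induction, it suffices to find a dense open set $Z\subseteq\Spec B$ such that, for general $H$, the conclusion holds at all closed points of $Z\cap V(h)$.

For $j\gg0$ we have $\theta(\fp^j)\subseteq\theta(\fp^{[q]})\subseteq\fp$, whereas $\theta(R)\not\subseteq\fp$. Take the largest $j\geq0$ with $\theta(\fp^j)\not\subseteq\fp$, where $\fp^0=R$, and pick $u\in\fp^j$ with $\theta(u)\notin\fp$. Then $\theta(u\fp)\subseteq\fp$, so $\theta(u\,\cdot)$ induces a nonzero $p^{-e}$-linear map $\psi\colon B\to B$. The $F^e_*B$-module $\Hom_B(F^e_*B,B)$ is finitely generated of rank one, so $\psi$ generates it over a dense open set $Z$.

The residue field extension of $\phi$ at $\fp$ is separably generated. After shrinking $Z$, we may therefore assume that $\phi$ restricts to a smooth morphism from $Z$ to a smooth locally closed subvariety $W\subseteq\PP^n_k$. A general $H$ is transverse to $W$ (and misses $W$ if $W$ is a point).

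Fix such an $H$ and a closed point $\fm\in Z\cap V(h)$. Then $h$ is part of a regular system of parameters of the regular local ring $B_\fm$. In particular $h\notin\fm^2$, and $h^{q-1}\notin\fm^{[q]}B_\fm$. The $B_\fm$-module $F^e_*B_\fm$ is free \cite{Kun69}, so $h^{q-1}$ is part of a basis, and some $p^{-e}$-linear map on $B_\fm$ sends it to $1$. By the choice of $Z$, this map is $\psi(b\,\cdot)$ for some $b\in B_\fm$. Write $b=r/s^q$ with $r\in R$ and $s\in R\smallsetminus\fm$. Then $\theta(urh^{q-1})\equiv s\pmod{\fp}$, so $\theta(urh^{q-1})\notin\fm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SZ}]
Passing to the members of a finite open cover, we may assume that $X=\Spec R$ and that $\phi$ maps $X$ into a standard affine chart. In the $F$-pure case put $c=1$. In the strongly $F$-regular case choose $0\neq c\in R$ with $R_c$ regular. In either case, after refining the cover, there is a $p^{-e}$-linear map $\theta\colon R\to R$ with $e\geq1$ and $\theta(c)=1$.

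Apply Proposition \ref{prop:transverse} to the surjective map $\theta(c\,\cdot)$, and put $S=R/hR$ for a general $H$. The map $\theta(h^{q-1}\,\cdot)$ preserves $hR$, so it induces a $p^{-e}$-linear map $\overline\theta\colon S\to S$. By the proposition, the ideal $\overline\theta(cS)$ lies in no maximal ideal of $S$. Choose $t\in S$ with $\overline\theta(ct)=1$ and set $\chi=\overline\theta(t\,\cdot)$, so that $\chi(c)=1$. The map $x\mapsto\chi(cx^{q/p})$ is $p^{-1}$-linear and sends $1$ to $1$. Hence $S$ is reduced and $F$-pure.

Now suppose we are in the strongly $F$-regular case. The ring $S_c$ is regular, because $R_c$ is regular and $h$ lies in the square of no maximal ideal. Also $c$ is a nonzerodivisor on $S$, since $cx=0$ gives $x=\chi(cx^q)=0$. By \cite[Theorem 3.3]{HH89}, a reduced $F$-finite ring $S$ is strongly $F$-regular if it has a nonzerodivisor $c$ such that $S_c$ is regular and some $p^{-e}$-linear map $S\to S$ sends $c$ to $1$. This completes the proof.
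\end{proof}

\end{document}
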